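\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Area}{\operatorname{Area}}

\title[Non-special negative curves]{The non-special negative curves in blowups of toric surfaces of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify non-special negative curves in blowups at a general point of toric surfaces with Picard number one. Gonz\'alez-Anaya, Gonz\'alez and Karu did this under an extra hypothesis on the supporting triangle, and later found a third infinite family and some isolated examples. We remove the hypothesis. Outside the three families there are at most sixteen such curves of negative self-intersection, and each is the negative curve of an explicit surface. In particular, all those of multiplicity greater than $99$ lie in the three families, and this bound is sharp.
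\end{abstract}
\maketitle

\section{Introduction}

The ground field is algebraically closed of characteristic zero throughout.

A rational triangle $\Delta$ defines a toric surface $X_\Delta$ of Picard number one, for instance a weighted projective plane. Let
\[X=\Bl_eX_\Delta\]
be its blowup at the point $e=(1,1)$ of the torus, with exceptional curve $E$. A \emph{negative curve} is an irreducible curve $C\neq E$ with $C^2\le0$. It spans the Mori cone together with $E$, and finding it is the first step in deciding whether $X$ is a Mori Dream Space \cite{Cutkosky}.

Following \cite{GGK}, we regard negative curves as curves in the torus, up to automorphisms of the torus. A negative curve is then given by an irreducible Laurent polynomial $f$ that vanishes to order $m$ at $e$ and is supported in a triangle of area $\le m^2/2$. It is \emph{non-special} if the triangle can be chosen to contain at least $\binom{m+1}2+1$ lattice points.

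Three infinite families of non-special curves are known. For integers $K\ge3$ and $M,N\ge0$ with $(M+N)^2=KMN+1$, Gonz\'alez-Anaya, Gonz\'alez and Karu \cite[Theorem 1.1.A]{GGK} show that the triangles
\begin{align*}
IT(M,N)&:\ (0,0),\ (M,0),\ (M+N,KN),\\
RT(M,N)&:\ (0,0),\ (M-\tfrac{M+N}K,0),\ (M,M+N)
\end{align*}
support negative curves with $m=M+N$ and $m=M$, respectively. These include the binomial $1-y$. In \cite{Geography} they construct, for each $K\ge3$, a curve $\Gamma_K$ of negative self-intersection in $\Bl_e\PP(2K-1,2K+1,4K^2-8K-1)$. In all three families the Newton polygon has width $m$ in some lattice direction.

The classification in \cite[Theorem 1.1.B]{GGK} says that a non-special curve is of type $IT$ or $RT$, provided that its triangle has vertices $(0,0)$ and $(m,h)$ with $\gcd(m,h)=1$, and a third vertex in the strip $0<x<m$. Without this hypothesis there are more curves. Besides the $\Gamma_K$, a computer search in \cite{Geography} produced isolated examples, the largest with $m=99$. Curves of small multiplicity are also studied in \cite{Kurano,LU}, and the first special curves appear in \cite{KM}.

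We drop the hypothesis altogether. Each row of Table~\ref{tab} gives an integer $m$, a lattice polygon $Z$ and a pair $(u,v)$. The triangle $\Delta$ of the row is circumscribed about $Z$, has its base on the $x$-axis, and has left and right sides in the directions $(1-u,1)$ and $(v,1)$. The main theorem has two parts.

\begin{table}[ht]
\footnotesize
\[
\begin{array}{r|r|l|l|l|l}
i&m&X_\Delta&u,\ v&\text{vertices of $Z$ besides }(0,0)&2\Area(\Delta)-m^2\\\hline
1&4&\PP(7,9,10)&5/9,\ 2/7&(1,0),(2,3),(4,10),(0,1)&-8/63\\
2&5&\PP^2/\mu_{13}&9/13,\ 3/13&(1,0),(2,4),(5,17),(4,14),(0,1)&-1/13\\
3&6&\PP(7,11,13)&6/11,\ 2/7&(2,0),(6,14),(5,12),(0,1)&-45/143\\
4&6&\PP(7,9,17)&4/9,\ 2/7&(3,0),(5,7),(6,11),(1,2)&-20/153\\
5&7&\PP(5,11,18)&2/5,\ 3/11&(4,0),(7,11),(6,10)&-1/9\\
6&8&\PP^2/\mu_7&4/7,\ 2/7&(3,0),(9,21)&-1\\
7&9&\PP(9,10,43)&3/10,\ 2/9&(6,0),(7,4),(9,13),(2,3)&-23/90\\
8&11&\PP(1,2,3)/\mu_5&2/5,\ 3/10&(6,0),(12,20)&-1\\
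9&12&\PP(7,10,19)&3/7,\ 3/10&(6,0),(7,3),(13,23),(1,2)&-29/70\\
10&15&\PP(1,1,2)/\mu_7&3/7,\ 2/7&(8,0),(16,28)&-1\\
11&16&\PP(5,26,43)&2/5,\ 7/26&(9,0),(16,26),(16,27),(1,2)&-24/215\\
12&21&\PP(11,13,84)&3/13,\ 2/11&(16,0),(17,5),(21,27),(20,26)&-69/308\\
13&22&\PP(9,17,92)&2/9,\ 3/17&(17,0),(19,11),(22,28),(21,27)&-19/391\\
14&26&\PP(1,3,5)/\mu_5&2/5,\ 4/15&(15,0),(27,45)&-1\\
15&31&\PP(7,19,67)&2/7,\ 4/19&(22,0),(30,38),(31,43),(30,42)&-15/67\\
16&99&\PP(1,2,7)/\mu_7&2/7,\ 3/14&(70,0),(100,140)&-1
\end{array}
\]
\caption{The sporadic surfaces.}\label{tab}
\end{table}

\begin{theoremA}
For each row of Table~\ref{tab}, the surface $\Bl_eX_\Delta$ contains a unique curve $C_i\ne E$ of negative self-intersection. Its equation divides a polynomial supported in $Z$, and its multiplicity at $e$ is at most $m$. In the five rows where $Z$ is a triangle, $C_i$ has Newton polygon $Z$ and multiplicity $m$, is non-special, and lies in none of the three families.
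\end{theoremA}

Call a curve \emph{listed} if it is isomorphic to a member of the families $IT$, $RT$, $\Gamma$, or to one of $C_1,\dots,C_{16}$.

\begin{theoremB}
Let $f$ be an irreducible Laurent polynomial vanishing to order $m>0$ at $e$. Suppose that $f$ is supported in a triangle $\Delta$ of area $\le m^2/2$ with at least $\binom{m+1}2+1$ lattice points. Then either the curve $f=0$ is listed, or $\Delta$ has area exactly $m^2/2$ and the curve lies in a fibre of a pencil on $\Bl_eX_\Delta$ spanned by multiples of two disjoint listed curves.
\end{theoremB}

The second alternative does occur, for example for the lines through $e$ in $\PP^2$.

\begin{corollary}
Up to isomorphism, at most sixteen non-special curves of negative self-intersection lie outside the three families. Exactly one of them has $m>31$, and it has $m=99$.
\end{corollary}

\begin{remark}
The curve $C_1$ has multiplicity $4$ by \cite{GGK}. For the other ten rows in which $Z$ is not a triangle, we expect that $C_i$ has multiplicity exactly $m$, so that there are exactly sixteen exceptions. This amounts to the irreducibility of ten specific polynomials, which we neither prove nor use. We do not claim the individual curves $C_i$ as new, since several and possibly all of them occur in the computations of \cite{Geography}. What is new is that there are no others.
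\end{remark}

The proof uses the picture from \cite{Geography}, in which each known curve occupies a region in the space of triangles. Outside these regions we compare $\Delta$ with the convex hull $Z$ of its lattice points. The polygon $Z$ needs extra edges at the corners of $\Delta$ in order to have a large enough perimeter, and these edges remove too much area. The numerical checks are small enough to be done by hand.

\section{Existence of negative curves}

The \emph{size} of a triangle is $\mu=\sqrt{2\Area}$. Consider two curves in the torus with multiplicities $m,m'$ at $e$. Let $\mu,\mu'$ be the sizes of the smallest translated dilates of $\Delta$ that contain their Newton polygons. Their strict transforms in $X$ have intersection number
\begin{equation}\label{int}
\mu\mu'-mm'.
\end{equation}

Let $u=p/a$ and $v=q/b$ be positive reduced fractions with $u+v<1$. A triangle has \emph{shape} $(u,v)$ if it lies above a horizontal base and its left and right sides have directions $(1-u,1)$ and $(v,1)$. We call $u$ and $v$ the slopes of these sides. Put
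\[r=\sqrt{1-u-v},\qquad \rho=r(1-r),\qquad\tau=(1-r)/r.\]
If the height is $H$, then the base is $r^2H$ and the size is $rH$.

Let $Z$ be a lattice polygon in such a triangle $\Delta$, touching all three sides, with base of length $l\ge0$ and height $h$. A horizontal top edge would give $2\Area(\Delta\setminus Z)\ge r^{-2}>1$, so we assume there is none. The rest of the boundary then consists of a left and a right \emph{chain} of primitive vectors, which we call \emph{edges} and count with repetition. Write
\[L_{i/j}=(j-i,j),\qquad R_{i/j}=(i,j)\]
for left and right edges with \emph{numerator} $i$ and \emph{height} $j$.

The \emph{deviation} of $L_{i/j}$ is $d=|i-ju|$. This edge is \emph{lower}, \emph{main} or \emph{upper} according as $i/j>u$, $i/j=u$ or $i/j<u$. Lower and upper edges are called \emph{extra}, and they have $d\ge1/a$. The same terms apply on the right, with $v$ and $b$. If $D_0$ and $D_1$ are the total deviations of all lower and all upper edges, then
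\begin{equation}\label{lh}
r^2H=l+D_0,\qquad H=h+D_1/r^2 .
\end{equation}
Integrating the horizontal gaps between $Z$ and the sides of $\Delta$ gives
\begin{equation}\label{cost}
2\Area(\Delta\setminus Z)=\sum_\varepsilon j_\varepsilon d_\varepsilon+2\sum_{\varepsilon\prec\varepsilon'}j_\varepsilon d_{\varepsilon'}+\frac{D_1^2}{r^2}.
\end{equation}
Here $\varepsilon\prec\varepsilon'$ means that the two edges are extra edges at the same end of the same chain, with $\varepsilon$ nearer to that end.

The \emph{cost} of a collection of extra edges is the right side of \eqref{cost}, evaluated on that collection alone. Cost is superadditive, and $c$ copies of an edge cost $c^2$ times as much as one. A single edge costs $jd$ if it is lower and $jd+d^2/r^2$ if it is upper. Thus an edge of cost $\le1$ has $0\le i\le j$, and its height is at most $a$ on the left and at most $b$ on the right.

\begin{proof}[Proof of Theorem A]
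In each row $2\Area(Z)=m^2-1$ and the lattice perimeter is $m+1$. By Pick's theorem $Z$ has $\binom{m+1}2+1$ lattice points, of which $\binom m2$ are interior. So $Z$ supports a nonzero polynomial vanishing to order at least $m$. This gives an effective divisor of negative self-intersection that meets $E$ and the toric boundary curves positively. One of its components is the required curve $C_i$, which is unique by \eqref{int}. By the genus formula, the Newton polygon of an irreducible curve of multiplicity $m_0$ has at least $\binom{m_0}2$ interior lattice points. Hence $C_i$ has multiplicity $m_0\le m$.

Now let $Z=\Delta$. Its horizontal width equals its perimeter $m+1$. So $-K_X$ is numerically equivalent to the curve $y=1$, which has positive self-intersection. Thus $-K_X$ is nef and big, and on the minimal resolution $C_i$ is a $(-1)$-curve or a $(-2)$-curve.

The three singular points of $X$ are not Du Val, so a $(-2)$-curve would avoid them. Contracting it would give a log del Pezzo surface of Picard number one with four singular points, whose local groups satisfy $\sum1/|G|\le\frac12+\frac37<1$. This contradicts the bound $\sum(1-1/|G|)\le3$ for such surfaces \cite[9.2]{KeMc}.

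So $C_i$ is a $(-1)$-curve. Its class on the resolved toric surface defines a lattice polygon $Z_0$ with $2\Area(Z_0)=m_0^2-1$ and perimeter $m_0+1$. The extra edges of $Z_0$ cost less than $1$, because $C_i^2<0$ on $X$. The two chains have equal heights, so the total heights of their extra edges are congruent modulo $\gcd(a,b)$, which is $5$ or $7$.

No single edge of cost $<1$ satisfies this congruence, and any three edges cost more than $1$. The pairs of cost $<1$ are the following.
\[
\begin{array}{l|l}
(4/7,2/7)&\text{two of }L_{1/1},L_{1/2},R_{1/3}\\
(3/7,2/7)&L_{1/2}\text{ with }R_{0/1},R_{1/3}\text{ or }R_{1/4}\\
(2/5,3/10)&R_{1/3}\text{ with }L_{1/1},L_{1/2}\text{ or }R_{0/1}\\
(2/5,4/15)&R_{1/4}\text{ with }L_{1/1},L_{1/2}\text{ or }R_{1/3};\ \ L_{1/2}\text{ with }R_{0/1}\\
(2/7,3/14)&R_{0/1}\text{ with }L_{1/3},R_{1/4},R_{1/5}\text{ or }R_{2/9};\\
&R_{1/5}\text{ with }L_{0/1},L_{1/3}\text{ or }R_{1/4};\ \ L_{0/1}\text{ with }L_{1/3}
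\end{array}
\]
None of them satisfies the congruence. Hence $Z_0$ is a translate of $\theta Z$ for some $\theta>0$. The equations $\theta(m+1)=m_0+1$ and $\theta^2(m^2-1)=m_0^2-1$ give $\theta=1$.

Thus $C_i^2=-1$ both on $X$ and on its resolution. So $C_i$ avoids the singular points and has Newton polygon $Z$. In the five rows all widths of $Z$ are divisible by $3,2,4,3,10$, respectively. None equals $m$, so $C_i$ is not in the three families.
\end{proof}

\section{Proof of Theorem B: first reductions}

Let $f,m,\Delta$ be as in Theorem B and assume that $f$ is not listed. Let $Z$ be the convex hull of the lattice points of $\Delta$. It is two-dimensional, since $f$ is not a binomial. The first lemma is the Pick's theorem argument of \cite{GGK,LU}.

\begin{lemma}\label{pick}
Either $2\Area(Z)=m^2-1$ and $Z$ has perimeter $m+1$, or $Z=\Delta$ has area $m^2/2$ and perimeter at least $m$.
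\end{lemma}

\begin{proof}
Let $Z$ have $n_0\ge\binom{m+1}2+1$ lattice points, of which $n_1\ge\binom m2$ are interior. Then $m^2\ge2\Area(Z)=n_0+n_1-2\ge m^2-1$, and the perimeter is $n_0-n_1$.
\end{proof}

Replace $\Delta$ by a triangle of least area containing $Z$, keeping it if it is already minimal. Then $2\Area(\Delta\setminus Z)\le1$.

\begin{lemma}\label{flush}
Each side of $\Delta$ contains an edge of $Z$.
\end{lemma}

\begin{proof}
Suppose a side meets $Z$ in a single point. This point is the midpoint of the side, for otherwise rotating the side would lower the area. Choose affine coordinates in which the side has endpoints $(\pm1,0)$ and the opposite vertex is $(0,1)$. Let $(x_1,y_1)$ and $(x_2,y_2)$ be the vertices of $Z$ adjacent to the origin.

In these coordinates $2\Area(\Delta\setminus Z)\ge y_1+y_2>|x_1y_2-x_2y_1|$, because $|x_1|,|x_2|<1$. In lattice units the last determinant is at least $1$, a contradiction.
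\end{proof}

Call a triangle \emph{settled} if its surface $X$ contains a listed curve of negative self-intersection, or two listed curves of self-intersection zero. By \eqref{int}, in the first case $X$ has no other negative curve. In the second case the two curves are disjoint and numerically proportional, so multiples of them span a pencil that contracts every negative curve. Theorem B therefore follows from the next statement.

\begin{proposition}\label{main}
The triangle $\Delta$ is settled.
\end{proposition}

\emph{For the rest of the paper we assume that $\Delta$ is not settled.}

Make a side of greatest lattice length the horizontal base. Consider the closed interval between the values of $dx/dy$ on the other two sides. If it contains an integer, we may shear that integer to $0$. The sizes attached to $1-x$ and $1-y$ are then reciprocal, so $\Delta$ is settled. Hence, after a shear and a reflection, $\Delta$ has shape $(u,v)$ with $u\ge v$. The choice of base means that
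\begin{equation}\label{longest}
ar^2\ge1,\qquad br^2\ge1 .
\end{equation}
The shapes in Table~\ref{tab} are settled. So are the shapes $(\frac2{2K-1},\frac2{2K+1})$, which carry the curves $\Gamma_K$. The next lemma records parts of the map drawn in \cite{Geography}.

\begin{lemma}\label{cover}\leavevmode
\begin{enumerate}
\item $r\le1-u$. Equivalently $v\ge u(1-u)$, or $v\ge\rho$.
\item $p,q\ge2$.
\item If $u<1/2$, then $r\ge1/2$.
\item There is an integer $K\ge2$ with $v<1/K<u$, and $r\le1-\frac K{K-1}v$ for every such $K$.
\item If $u\in\{2/5,3/7,4/7,3/8,5/8\}$, then $v>1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The size attached to $1-y$ is $(1-u)/r$.

(2) By symmetry it suffices to show that all shapes with $v=1/K$ are settled. For $K\ge3$, the curves $RT(M,N)$ and $IT(M,N)$ are negative for $r$ in
\[\Big[1-\frac{M+N}{KM},\ \frac M{M+N}\Big]\quad\text{and}\quad\Big[\frac M{M+N},\ \frac{M+N}{KN}\Big],\]
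respectively, and strictly so in the interior. The left end of the first interval is the right end of the interval of $IT((K-2)M-N,M)$. Together these intervals cover all $r\in(0,1)$ with $Kr(1-r)<1$.

If $Kr(1-r)>1$, then $1-y$ is strictly negative. Since $r^2$ is rational, equality occurs only for $K=4$ and $u=1/2$, which by symmetry falls under $K=2$. For $K=2$, the curve $1-xy$ is negative for $r\ge1/2$, and $1-xy^2$ is negative for $r\le1/2$.

(3), (4) Let $G_K$ be the curve of $IT(K-2,1)$, and let $G_2$ be $1-xy^2$. It has multiplicity $K-1$, and by \eqref{lh} its size is
\[\big(K-2+(1-Ku)_++(1-Kv)_+\big)/r.\]
This gives (3) and the inequality in (4). If $\frac1{K+1}<v\le u<\frac1K$, then $G_K$ is negative for $r\le\frac{K-1}K$ and $G_{K+1}$ is negative for $r\ge\frac{K-1}K$. Such a shape is settled.

(5) For $K=4$, the triangles $RT(3,2)$, $RT(4,3)$, $RT(3,4)$, $IT(3,2)$, $IT(1,2)$ have shapes $(u,1/4)$ with these five values of $u$. For $v\le1/4$, the ratio of size to multiplicity is $r/(1-u)$, the reciprocal of that of $1-y$.
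\end{proof}

We now turn the perimeter of $Z$ into a linear inequality. Choose $\lambda_L,\lambda_R>0$ with $\lambda_L+\lambda_R\le\rho$. The \emph{weight} of an extra left edge is
\[w=1-\lambda_Lj-d\ \text{ if it is lower},\qquad w=1-\lambda_Lj-\tau d\ \text{ if it is upper},\]
and similarly on the right. Let $W$ be the total weight of the extra edges. Let $t_L,t_R$ be the numbers of main edges, which are positive by Lemma~\ref{flush}. Let $n$ be the number of all edges in the two chains.

\begin{lemma}
If $2\Area(Z)=m^2-1$, then
\begin{equation}\label{W}
W\ge1+t_L(\lambda_La-1)+t_R(\lambda_Rb-1)+(\rho-\lambda_L-\lambda_R)h.
\end{equation}
If $2\Area(Z)=m^2$, then $1/a+1/b\ge\rho$.
\end{lemma}

\begin{proof}
By \eqref{lh} and $m\ge rH$, we have $m-l\ge\rho h+D_0+\tau D_1$. In the first case $n=m-l+1$, which gives \eqref{W}. In the second case $h/a+h/b=n\ge m-l$.
\end{proof}

In every case of Sections~\ref{secA} and~\ref{secB}, the chosen $\lambda_L,\lambda_R$ will show that $1/a+1/b<\rho$. So \emph{the extra edges have total cost at most $1$ and satisfy \eqref{W}}. We will show that this is impossible.

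An edge has \emph{type} $(w_0;\delta_0)$ if its weight is at most $w_0$ and its cost is at least $\delta_0$. All types stated below come from inserting the given ranges of $u$ and $v$ into the definitions. Edges of cost $>1$ are ignored.

To \emph{fix the left side} means to take $\lambda_L=1/a$ and $\lambda_R=\lambda\le\rho-1/a$. We then write $B=b$ and $t=t_R$. Fixing the right side is symmetric. If $\lambda B>1$, then
\begin{equation}\label{W1}
W\ge1+t(\lambda B-1)\ge\lambda B .
\end{equation}
We will often divide the extra edges into \emph{short} and \emph{long} ones. Let the short ones have total weight $W_s$ and cost $\delta_s$. Suppose each long edge weighs at most $\theta W$ times its cost, where $0<\theta<1$. Then $W\le W_s+\theta W(1-\delta_s)$, and so
\begin{equation}\label{W2}
\lambda B\,(1-\theta+\theta\delta_s)\le W_s .
\end{equation}

\section{The case $r<1/3$}

Here we treat the three sides symmetrically. Let $E_1,E_2,E_3$ be the side vectors of $\Delta$, oriented counterclockwise. Let $S_i$ be the size $\mu$ divided by the lattice length of $E_i$. These numbers are $1/r$, $ar$ and $br$, and all exceed $3$. The perimeter of $\Delta$ is thus less than $m$, so we are in the first case of Lemma~\ref{pick}.

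Write an extra edge, oriented counterclockwise, as $(sE_i+s'E_{i'})/\mu$ with $s\ge s'>0$, and assign it to side $i$. Its determinant with the primitive vector along $E_i$ has absolute value $D=s'S_i$, a positive integer. The size attached to the corresponding binomial is $s$, so $s\ge1$.

The edge costs $ss'=sD/S_i$. As in \eqref{cost}, if $c$ edges at one corner are assigned to side $i$ and have determinants $\ge D$, then they cost at least $c^2D/S_i$.

Let side $i$ contain $l_i$ primitive edges of $Z$ and be assigned $c_i$ extra edges, of total cost $\delta_i$. We have $\sum l_iS_i+\sum(s+s')=3\mu\le3m$ and $\sum(l_i+c_i)=m+1$. Therefore
\[\psi_1+\psi_2+\psi_3\le12,\qquad\text{where }\ \psi_i=S_i+6\delta_i+\sum_{\text{assigned to }i}(s+s'-3).\]

\begin{lemma}
Each $c_i$ is at most $1$.
\end{lemma}

\begin{proof}
Drop the index $i$. If $c=0$ then $\psi>3$. If $c=1$ then $\psi\ge S-2+7/S>3$. So it suffices to show that $\psi\ge6$ when $c\ge2$.

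If all $c$ edges lie at one corner, then $\psi\ge S-2c+(6c^2+c)/S>6$.

Two edges at different corners have determinant $s\tilde s'+\tilde ss'-s'\tilde s'\ge1$, so $s\tilde D+\tilde sD>S$. If $D=\tilde D=1$, they cost more than $1$. Hence, when both corners occur, all edges at one of them have $D\ge2$. It follows that $S\delta\ge\frac23c^2$ and $\psi\ge S-2c+4c^2/S\ge2c$. This handles $c\ge3$.

Let $c=2$. If $D+\tilde D\ge4$, then $\psi\ge S-4+28/S>6$. If $(D,\tilde D)=(2,1)$, then $s+\tilde s>(S+1)/2$ and $2s+\tilde s>(S+3)/2$. So $\psi>\frac32S-\frac52+12/S>6$.
\end{proof}

Measuring along side $i$ gives $3l_i+c_i\le m-1$. Summing these inequalities shows that $c_i=1$ and $m=3l_i+2$ for all $i$. Hence $S_i\le4$. The inequality is strict on each side that receives a component $s'$, and at least two sides do. Taking pairwise products, we get
\[r>1/4,\qquad 10\le a,b\le abr^2\le15 .\]

By Lemma~\ref{cover}, $1/4<1-u<1/2$, $v>3/16$ and $r\le1-2v$. Also $1/3\notin[v,1-u]$, since otherwise $1-xy^3$ has size $3r<1$.

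If $v>1/3$, then $v$ is $4/11$ or $5/14$. The first value contradicts \eqref{longest}. The second gives $3/7\le1-u\le43/98$, which is impossible with $10\le a\le15$.

If $1-u<1/3$, then $1-u\in\{3/10,3/11,4/13,4/15\}$ and $v\in\{3/13,3/14\}$. Only $(u,v)=(9/13,3/13)$ satisfies $a,b\le abr^2\le15$. This shape is in Table~\ref{tab}, a contradiction.

\section{The case $r\ge1/3$ and $u>1/3$}\label{secA}

Lemma~\ref{cover} and \eqref{longest} give
\[1/3<u<2/3,\qquad 2/9<v<1/3,\qquad\rho\ge2/9,\qquad u\ne3/5,\ 5/8.\]
So one of the following four cases holds.

\subsection{The line $u=2/5$}
The polygon of $RT(3,2)$ has $l=1$ and edges $L_{2/5},R_{1/1},R_{1/4}$. The polygon of $\Gamma_3$ has $l=2$ and edges $L_{1/2},L_{2/5},R_{2/7}$. Their multiplicities are $3$ and $4$. By \eqref{lh} they are strictly negative for $1/4<v<.2658$ and for $.2735<v<.2975$, respectively. Lemma~\ref{cover}(4) gives $v\le.3039$.

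Fix the left side. After discarding the shapes in Table~\ref{tab}, we have
\[v\in[.2658,.2735],\ b\ge37,\ \lambda=.0438\quad\text{or}\quad v\in[.2975,.3039],\ b\ge33,\ \lambda=.0475.\]
Thus $W>1.56$.

Call an edge short if $j\le7$. The edge $R_{1/4}$ in the first range, or $R_{1/3}$ in the second, has type $(.78;.26)$. The edge $L_{1/2}$ has type $(.4;.4)$, and all other short edges have type $(.77;.47)$. So there are at most two short edges, and two together have type $(1.55;.66)$.

Long edges lie on the right and have $\lambda j\ge.475$. So $k$ of them weigh at most $.53k$ and cost at least $.475\lceil k^2/2\rceil/W$. The bound $W>1.56$ and the cost bound now force exactly three extra edges, with $W\le2.08$. Hence $v$ is one of $10/37$, $11/41$, $10/33$, $13/43$.

For the first two values any three edges cost more than $1$. For the last two the edges must be $L_{1/2},R_{1/3},R_{3/10}$. Then $W\le1.71$, so $b=33$ and $t=1$. The right chain has height $46$, while the left has height $\equiv2\pmod5$, a contradiction.

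\subsection{The line $v=2/7$}
Lemma~\ref{cover}(4) gives $r\le4/7$. The curve $\Gamma_3$ is then negative for $u<.4258$, and strictly so unless $r=4/7$, where $G_3$ is negative too. Together with Lemma~\ref{cover} and \eqref{longest}, this leaves
\[u\in[.4258,13/28]\cup[26/49,4/7].\]
Fix the right side, with $\lambda=.092$. Outside Table~\ref{tab} we have $a\ge11$. In this subsection and the next, an edge is short if $j\le6$, and \eqref{W2} holds with $\theta=.6$.

The edge $L_{1/2}$ has type $(.75;1/7)$. Every other short edge costs at least $3/7$ and weighs at most $1.12$ times its cost. So \eqref{W2} gives $.092a\le2.02$. The remaining values are
\[u=5/11,\ 6/13,\ 7/16,\ 9/20,\ 7/13,\ 8/15,\ 9/16,\ 11/20.\]
For these, $L_{1/2}$ costs more than $1/7$ and every other edge at least $3/7$. So there are at most two extra edges.

If $u<1/2$, we may take $\lambda=.1057$. Then $L_{1/2}$ weighs at most $.72$, the edge $R_{0/1}$ at most $.62$, and the others at most $3/7$. If $u>1/2$, we may take $\lambda=.0949$. Then $L_{1/2}$ weighs at most $.74$ and the others at most $.48$. So \eqref{W1} leaves two possibilities.
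\begin{itemize}
\item The edges are two copies of $L_{1/2}$, and the left height is $15$, $17$, $19$, $26$ or $30$. The right height is divisible by $7$.
\item The edges are $L_{1/2}$ and $R_{0/1}$, and the left height is $13$ or $24$. The right height is $\equiv1\pmod7$.
\end{itemize}
In neither case do the heights agree.

\subsection{The lines $u=3/7$, $4/7$, $3/8$, with $v\neq2/7$}
Here $v>1/4$. Also $v\le9/28$, $v<2/7$ and $v<.269$ on the three lines, respectively. Outside Table~\ref{tab} we have $b\ge11$. Fix the left side. The short edges have the following types.
\[
\begin{array}{l|l|l|l|l}
&\lambda&&L_{1/2}&\text{others}\\\hline
u=4/7&.092&R_{1/4}:(.632;4/b)&(.59;.4)&(.59;.4)\\
u<1/2,\ v<2/7&.1026&R_{1/4}:(.59;4/b)&(.58;2/7)&(.75;.41)\\
u=3/7,\ v>2/7&.1026&R_{1/3}:(.66;3/b)&(.58;2/7)&(.65;4/7)
\end{array}
\]
In each row \eqref{W2} gives $b\le20$. So $v$ is one of
\[3/11,\ 4/13,\ 4/15,\ 5/16,\ 5/17,\ 5/18,\ 5/19,\ 6/19.\]

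For these values three right edges cost more than $1$. Two right edges cost more than $5/7$, except for two copies of $R_{1/3}$ when $v=6/19$. A left edge costs at least $2/7$. Two left edges cost more than $1$ if $u=3/7$. On the other two lines they cost more than $.82$, while a right edge costs at least $4/19$.

So the only way to have more than two edges is $L_{1/2},R_{1/3},R_{1/3}$ with $b=19$. Then $W\le1.9<19\lambda$. With at most two edges, the table and \eqref{W1} give $v=3/11$.

If $u=4/7$, take $\lambda=.096$. The edge $R_{1/3}$ occurs at most once and weighs less than $.54$, and the others weigh less than $.5$. So $W<11\lambda$.

If $u=3/7$, take $\lambda=.1049$. The edges $R_{0/1}$ and $L_{1/2}$ weigh at most $.67$ and $.58$. The edges $R_{1/3}$ and $R_{1/4}$ weigh at most $.51$, and each costs more than $1$ together with $R_{0/1}$. The others weigh less than $.4$. So the edges are $R_{0/1}$ and $L_{1/2}$, with $t=1$. The right height is $12$ and the left is $\equiv2\pmod7$, a contradiction.

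\subsection{The shapes with $a\ge9$ and $b\ge10$}
Take $\lambda_L=\lambda_R=1/9$. Then \eqref{W} reads
\begin{equation}\label{G}
9W\ge9+t_L(a-9)+t_R(b-9)+(9\rho-2)h\ge a+b-9 .
\end{equation}
Edges of height $\ge9$ have negative weight, and we do not count them. Let there be $k'$ edges of height $7$ or $8$. Each has $9w<2$ and costs at least $7/\max(a,b)$. There is at most one edge with numerator $0$, since two cost more than $1$.

Let $\varepsilon_R$ be $R_{1/3}$ if $v>2/7$, and $R_{1/4}$ otherwise. It has $9w\le6-9/b$ and costs at least $3/b$. Let it occur $c'$ times.

\smallskip
\emph{Suppose $|u-1/2|>1/12$.} Then $a\ge11$. Let the cheapest of $L_{1/3},L_{2/5},L_{3/5},L_{2/3}$ occur $c$ times. It has $9w<6$ and costs at least $3/a$. Each of the $k$ remaining edges of height $\le6$ costs more than $1/3$. It has $9w<5.5$, or $9w<7$ if its numerator is $0$. Thus $k\le2$ and
\begin{gather*}
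a+b-9<6c+6c'+5.5k+1.5\min(k,1)+2k',\\
\frac{3c^2}a+\frac{3c'^2}b+\frac k3+\frac{7k'}{\max(a,b)}\le1 .
\end{gather*}
Since $c^2/a+c'^2/b\ge(c+c')^2/(a+b)$, these inequalities force $c+c'+k+k'\le3$ and $a+b\le27$. By Lemma~\ref{cover} the shape is one of
\[(\tfrac5{13},\tfrac3{11}),\ (\tfrac8{13},\tfrac3{11}),\ (\tfrac5{14},\tfrac3{13}),\ (\tfrac9{14},\tfrac3{13}),\ (\tfrac7{17},\tfrac3{10}),\ (\tfrac{10}{17},\tfrac3{10}).\]

For the first two shapes \eqref{G} requires three edges, but every edge costs more than $1/3$. The other four require $9W\ge18$. For the third shape $9W\le6.9+5.7+4.5$, and for the last three every edge has $9w<6$.

\smallskip
\emph{Suppose $|u-1/2|\le1/12$.} Let $L_{1/2}$ occur $c$ times. It has $9w\le7-9/a$. Its cost $\xi$ equals $2-4u$ if $u<1/2$, and $(1-2v)^2/r^2-2(1-2v)$ if $u>1/2$. By Lemma~\ref{cover}(3),(4),
\begin{equation}\label{xi}
\xi\ge\max(2/a,\ 4v-1).
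\end{equation}

Each of the $k$ remaining edges of height $\le6$ costs at least $5/12$. It has $9w\le4.72$ if its numerator is positive. If its numerator is $0$, then $9w\le8-9(1-r)^2\le4.72+10(9\rho-2)$, and the excess is absorbed by the last term of \eqref{G}. Thus
\begin{gather*}
a+b-9\le(7-9/a)c+(6-9/b)c'+4.72k+2k',\\
\frac{2c^2}a+\frac{3c'^2}b+\frac{5k}{12}+\frac{7k'}{\max(a,b)}\le1 .
\end{gather*}
The first two terms of the second line sum to at least $(\sqrt2c+\sqrt3c')^2/(a+b)$, and $a\ne18$ in this range of $u$. It follows that there are two or three edges, that $a+b\le27$ and that $b\le16$. If there are two edges, then $a+b\le21$.

With two edges, $(a,b)$ is $(9,10)$, $(9,11)$ or $(11,10)$, and $h\ge11$. If $u<1/2$, then $(9\rho-2)h>2.4$ and each edge has $9w<6.2$. If $u>1/2$, then $(9\rho-2)h>1.26$ and each edge has $9w\le7-12.6/a$. Both contradict \eqref{G}.

With three edges we have the following lower bounds for costs.
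\[
\begin{array}{l|ccccc}
v&3/10&3/11&4/13&4/15&5/16\\\hline
\text{two right edges}&.91&.93&.88&.88&.75\\
\text{one right edge}&.3&.39&.23&.28&.18\\
\text{one left edge}&1/5&2/17&3/13&2/11&6/19
\end{array}
\]
So there is at most one right edge. (For $v=5/16$, note that $R_{1/3}$ cannot occur three times and every other right edge costs more than $1/2$.)

Put $d=|2u-1|\le1/6$. Then $\xi\ge2d$, and every other left edge costs at least $(1-d)/2$. Hence either $L_{1/2}$ occurs twice, or the edges are $L_{1/2}$, $\varepsilon_R$ and one more left edge. Evaluating \eqref{cost} on these two patterns, using \eqref{xi}, leaves only
\[L_{1/2},L_{1/2},R_{1/4}\ \ (b=11,\ a=13\text{ or }15)\qquad\text{and}\qquad L_{1/1},L_{1/2},R_{1/3}.\]
(The nearest misses occur at $(7/16,3/10)$, $(5/12,4/13)$ and $(5/11,4/15)$, with costs just above $1.002$, $1.005$ and $1.009$.)

In both remaining cases there is no room for an edge of height $\ge9$. The extra edges have the same total height on both sides, so $t_La=t_Rb$. The case $a=b=13$ violates \eqref{xi}, so $a\ne b$. Then $t_L(a-9)+t_R(b-9)\ge9$, whereas $9W<18$. This contradicts \eqref{G}.

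\section{The case $u<1/3$}\label{secB}

Put $z=1-r$, $\zeta=1/z$ and $\kappa=\max(p,q)$. By Lemma~\ref{cover} there is an integer $K\ge4$ with
\[\frac1{K+1}<v<\frac1K<u\le z,\qquad v\ge zr,\qquad\zeta>2.8 .\]
Part (4) of that lemma reads $(K-1)^2u\ge(K^2-1)v-K^2v^2$. Together with part (1), it gives
\begin{equation}\label{range}
\begin{aligned}
p=2&\ \Rightarrow\ u=\tfrac2{2K-1},\quad K+.4<\tfrac1v\le K+\tfrac12+\tfrac2{2K-3},\\
q=2&\ \Rightarrow\ v=\tfrac2{2K+1},\quad K-\tfrac12-\tfrac u{1-u}\le\tfrac1u<K-.4 .
\end{aligned}
\end{equation}
The shapes of the $\Gamma_K$ and of Table~\ref{tab} are excluded. So $\kappa\ge3$, with $\kappa\ge5$ if $(K,p)=(4,2)$ and $\kappa\ge4$ if $(K,q)=(4,2)$.

\subsection{Costs, weights and widths}
A \emph{zero edge} is an edge with numerator $0$. Let there be $c=c_L+c_R$ of them, with $c_L$ on the left. Formula \eqref{cost} gives the following bounds.
\begin{enumerate}
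\item[(C1)] One zero edge costs at least $z$, two cost at least $r^{-2}-1$, and $c$ cost at least $c^2z(1+z)/2$. The edge $L_{0/1}$ costs more than $1/(K-1)$.
\item[(C2)] On a side whose slope has numerator $2$, any other extra edge costs at least $3/7$. On a side whose slope has numerator $\kappa'\ge3$, an edge with numerator $i\ge1$ costs at least $.9i/\kappa'$, and $k$ edges with numerators $\ge2$ cost at least $1.8\lceil k^2/2\rceil/\kappa'$.
\item[(C3)] If a slope lies between $1/(j+1)$ and $1/j$, these two edges together cost at least $3/4$, and the dearer one costs at least $.48$. Every other edge with numerator $1$ on that side costs more than $2/3$.
\end{enumerate}
For (C2), on the right say, use $jv\ge i-d$ and $1/b\le d\le1/j$, with $b\ge10$ when $q\ge3$. For (C3), use the relation $(j+1)d+jd'=1$ between the two deviations.

If $p,q\ge3$, take $\lambda_L=\eta u$ and $\lambda_R=\eta v$ with $\eta=r/(1+r)>1/3$. Otherwise fix the side with numerator $2$, and let $\lambda$ be $\eta$ times the other slope. We have $\rho-u/2=(v-z^2)/2$ and $\rho-v/2=(u-z^2)/2$. So by \eqref{range} we may take
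\[\eta=.299\ \text{ if }u=2/7,\qquad\eta=1/3\ \text{ if }v=2/9,\qquad\eta=.356\ \text{ if }K\ge5.\]
In all cases $W\ge\eta\kappa>1$, and an extra edge with numerator $i$ weighs less than $1-\eta i$.

\begin{lemma}\label{steep}
No right edge has $i/j>1/K$, and no left edge has $0<i/j<1/K$.
\end{lemma}

\begin{proof}
Such a left edge costs more than $j/K>1$. Such a right edge costs more than $1-1/K$, which leaves no room for a zero edge. If there are $k$ further extra edges, then $\kappa>3.6k$ by (C2). Hence $W<(1-\eta)(k+1)\le\eta\kappa$, a contradiction.
\end{proof}

Let $P$ and $Q$ be the sums of the numerators in the left and right chains, so that $h=l+P+Q$. Define the integers
\begin{gather*}
p'=l+P-m,\qquad q'=l+Q-m,\qquad\sigma=p'+q'=l+h-2m,\\
I=KP-h,\qquad J=h-KQ,\qquad g=Kp'-(h-m)+c_L.
\end{gather*}
By Lemma~\ref{steep}, the mixed areas of $Z$ with the polygons of $1-xy$, $1-y$ and $G_K$ are $l+P$, $l+Q$ and $Kl+I+c_L$. The curve $f=0$ differs from these three curves, so Bernstein's theorem gives $p',q',g\ge0$. Lemma~\ref{steep} also gives $J\ge1$.

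Let $A$ be the sum of $|\det(\varepsilon,\varepsilon')|$ over all pairs of edges with positive numerators in the same chain. Then $m^2-1=2\Area(Z)=lh+c_LP+c_RQ+A$. Substituting $h-m=P+q'=Kp'+c_L-g$ turns this into
\begin{equation}\label{id}
p'I=gP+q'm+c_RQ+A+1 .
\end{equation}
So $p',I\ge1$. Moreover $p'>q'$, because $K(p'-q')=I+J$.

Since $n-1=m-l$, summing over all edges of both chains gives
\begin{equation}\label{sum}
\sum(i-2)=\sigma-2 .
\end{equation}
Finally, \eqref{lh} gives $\sigma\le z^2H-D_1/r^2$ and $n-1\ge zrH$. As $D_1\ge cv\ge czr$, we obtain
\begin{equation}\label{n}
n-1\ge(\zeta-1)\sigma+c .
\end{equation}

\begin{lemma}
We have $\sigma\ge2$.
\end{lemma}

\begin{proof}
Suppose $p'=1$ and $q'=0$. Then $n=P=Q+1=K+c_L-g$ and $I=K-J\le K-1$. If $g\ge1$, then $gP\ge g+P-1\ge K-1$, contrary to \eqref{id}. So $g=0$. Then $Q\ge K-1$, and \eqref{id} gives $c_R=0$.

Delete the zero edges. There remain $K$ edges, and $K-A=J+1$. Record a left edge as $(i,\,j-(K-1)i)$ and a right edge as $(i,\,j-Ki)$. The two chains then have sums $(P,J)$ and $(P-1,J)$.

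For each chain let $\chi$ be its number of edges minus its contribution to $A$. If all its edges are equal, then $\chi$ is their number and divides $J$. Otherwise $\chi\le1$. Moreover $\chi=1$ exactly when the chain consists of $s\ge0$ copies of an edge $\varepsilon$ and one edge $\varepsilon'$, with $\det(\varepsilon,\varepsilon')=\pm1$. The two values of $\chi$ add up to $J+1$. So one chain has $\chi=1$, and the other has $\chi=J$.

\emph{Let $J=1$.} The left chain is $s$ copies of $(1,0)$ and one $(p,1)$. The right chain is $s'$ copies of $(1,0)$ and one $(q,1)$. Here $K=s+s'+2$, $p=s'+2+c_L$ and $q=s+1+c_L$. The cost bound gives
\[\frac{s^2}{p+1/3}+\frac{s'^2}{q+1/4}+\frac{c_L^2}{K-1}\le1 .\]
By Cauchy--Schwarz $s+s'+c_L\le3$. As $K\ge4$, it follows that $s=s'=1$. If $c_L=0$, the shape is $(3/10,2/9)$, which is settled. If $c_L=1$, the shape is $(4/13,3/13)$ and the cost is $41/39$.

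\emph{Let $J\ge2$.} One chain is $J$ copies of $(\iota,1)$, with $\iota\ge2$. The other has sum $(\iota J\pm1,J)$, where the sign is $+$ if it is the left chain. We have $K=J+s+1$, and $c_L^2<K-1$ by (C1). The edge $\varepsilon$ is $(\iota,1)$ or $(\iota(J-1)\pm1,J-1)$. When $s\le1$ we may assume it is the former.

If it is the latter and $s\ge2$, comparing numerators gives $J=s=2$ and the sign $-$. Then $K=5$ and $c_L=2\iota-5$, so $\iota=3$. The shape is $(3/13,2/11)$, which is settled.

So let $\varepsilon=(\iota,1)$ and $\varepsilon'=(\iota k\pm1,k)$, with $k=J-s$. Then $c_L=(\iota-2)J+k'$, where $k'\ge0$ is $k$ for the sign $+$ and $k-1$ for the sign $-$. Since $c_L^2<K-1\le2J$, we get $\iota=2$ and $c_L=k'$.

If $\varepsilon$ is the main edge, we have the shape of $\Gamma_K$. Otherwise the main edge $\varepsilon'$ has numerator $2c_L+1\ge3$, and (C1) and (C2) give
\[\frac{1.8s^2}{2c_L+1}+\frac{c_L^2}{c_L+2s+1}\le1 .\]
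As $K\ge4$, this forces $c_L=s=1$. The shape is $(3/10,2/9)$ or $(2/9,3/17)$, and both are settled.
\end{proof}

\subsection{The shapes with $p,q\ge3$}
Consider a side whose slope has numerator $\kappa'$, with $k_1$ extra edges of numerator $1$ and $k_2$ of numerator $2$. Put $\nu=2k_1+k_2+3-\kappa'$. Computing $\sum(3-i)$ from \eqref{sum} and \eqref{n} gives
\begin{equation}\label{nu}
2c+\nu_L+\nu_R\ge3+(\zeta-2)\sigma\ge2\zeta-1>4 .
\end{equation}
Let $\delta$ be the cost of these $k_1+k_2$ edges. By (C2) and (C3) we have $\nu\le4$. Also $\delta\ge.225$, $.3$, $.75$ when $\nu\ge1,2,3$, respectively. If $\nu\ge1$ and $\delta<.54$, then $(k_1,k_2)=(1,0)$.

In particular $\nu\le20\delta/3$. So (C1) and \eqref{nu} give $2\zeta-1\le20/3+.3\zeta$. Hence $\zeta<4.51$ and $c\le2$.

If $c=2$, the zero edges cost more than $.65$, so $\nu_L+\nu_R\le2$ and $\zeta\le3.5$. They then cost at least $.96$, so $\nu_L+\nu_R\le0$. This contradicts \eqref{nu}.

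If $c=1$ and some $\nu\ge3$, then $\zeta\ge4$ and the other $\nu$ is $\le0$. This contradicts \eqref{nu} as well.

Two cases remain. In the first, $c=0$ and $\{\nu_L,\nu_R\}=\{4,1\}$. In the second, $c=1$, both $\nu$ lie in $\{1,2\}$, $z\ge2/7$, and both $\delta$ are less than $.54$. In either case $p,q\le4$. So $u+v\le\frac4{13}+\frac4{17}<\frac59$ and $\zeta>3$.

Now \eqref{nu} forces the second case, with $\nu_L=\nu_R=2$, $p=q=3$ and $\sigma=2$. Then $P-Q=p'-q'=2$, while $P\equiv Q\equiv1\pmod3$. This is a contradiction.

\subsection{Six shapes with small numerators}
From now on $p=2$ or $q=2$. Suppose $K\ge5$ and $\kappa\le4$. By \eqref{range}, the shape is one of those in the following table.
\[
\begin{array}{c|cccccc}
(u,v)&(\frac29,\frac4{23})&(\frac4{17},\frac2{11})&(\frac2{13},\frac3{23})&(\frac3{19},\frac2{15})&(\frac3{16},\frac2{13})&(\frac2{11},\frac3{20})\\[2pt]\hline
\theta&26&24&64&62&14&10.9
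\end{array}
\]
The number $\theta$ satisfies $\rho-1/a-1/b\ge\theta(z-u)$.

Let $\alpha,\alpha',\beta'$ be the total deviations of the lower left, upper left and upper right edges. The inequality $l+Q\ge m\ge rH$ reads $(z-u)h\ge\alpha+\tau\alpha'+\beta'/r$. With $\lambda_L=1/a$ and $\lambda_R=1/b$, inequality \eqref{W} becomes
\[W-\theta(\alpha+\tau\alpha'+\beta'/r)\ge1 .\]
We compute the contribution of each edge to the left side. For all six shapes there is room for at most one lower right edge.

For the first four shapes only this edge can contribute positively, and it contributes less than $1$.

For the fifth shape the positive contributions, with their costs, are $R_{1/6}$: $(.47;.46)$, $L_{0/1}$: $(.29;.24)$, $L_{1/6}$: $(.19;.75)$ and $L_{2/11}$: $(.1;.68)$. They cannot reach $1$.

For the sixth shape they are $R_{1/6}$: $(.6;.6)$, $R_{2/13}$: $(.3;.65)$, $L_{0/1}$: $(.43;.23)$ and $L_{1/6}$: $(.22;.55)$. So the edges are $R_{1/6}$ and $L_{0/1}$, with no room for another, and \eqref{W} gives $h\le56$. But no such $h$ satisfies $h\equiv6\pmod{20}$ and $h\equiv1\pmod{11}$.

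\subsection{The lines with $K\ge6$}
We now have $\kappa\ge5$. Give each edge the value $1-i/2$ on the side with numerator $2$, and $1-i/5$ on the other side. By \eqref{n}, $q'<p'$ and $\sigma\ge2$, the total value $V$ satisfies
\[V-.3c\ge.6\zeta-.6\ \text{ if }p=2,\qquad V-.3c\ge.6\zeta-.3\ \text{ if }q=2.\]

On the side with numerator $\kappa$, the main edges and the $k$ extra edges with $i\ge2$ have total value at most $.6k-(\kappa-5)/5$. By (C2) this is at most $1.7$ times their cost.

The cheapest edge with $i=1$ on that side has value $.8$. By \eqref{range} it costs more than $1/4$, and more than $5/18$ if $p=2$. So it occurs at most once. By (C2) and (C3), every other edge with $i\ge1$ has value at most $1.7$ times its cost. If the zero edges cost $\delta_0$, we get
\[V-.3c\le2.075+.7c-1.7\delta_0,\]
where $2.075$ may be replaced by $2.03$ if $p=2$.

For $K\ge7$ we have $\zeta>6$, and (C1) gives $.7c-1.7\delta_0\le.145\zeta$. For $K=6$ we have $z\ge2/11$, and (C1) gives $.7c-1.7\delta_0<.57$. In that case $\zeta>5.36$ if $p=2$, and $\zeta>5.26$ if $q=2$. In every case the two bounds on $V$ are incompatible.

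\subsection{The lines with $K=4,5$}
Use the weights defined by $\eta$, so that $\lambda B=\eta\kappa$. Call an edge short if $i\le1$. By (C2), inequality \eqref{W2} holds with $\theta=3/4$.

\smallskip
\emph{The line $u=2/7$.} The short edges have types
\[R_{0/1}:(.86;.28),\quad L_{0/1}:(.75;.44),\quad R_{1/5}:(.7;1/q),\quad R_{1/4}:(.64;.36),\]
and $(3/7;3/7)$ for the others. So \eqref{W2} gives $q\le9$, and then any four edges cost more than $1$.

Two zero edges cost at least $.96$, and $R_{1/4},R_{1/5}$ together cost at least $.8$. Hence $W\le2.26$ and $q\le7$. If $q=7$, then $W\ge2.09$. This needs two copies of $R_{1/5}$ together with a zero edge or a third copy, which costs more than $1$.

If $q=6$, then $v=6/29$, $t=1$, and three edges are needed. The only triple of cost $\le1$ is $L_{1/3},R_{1/5},R_{0/1}$. The right height is then $35\not\equiv3\pmod7$.

If $q=5$, then $b$ is $23$ or $24$. Three edges cost more than $1$, and $R_{1/4}$ weighs at most $.61$. So $t=1$, and the edges are $R_{0/1}$ with $L_{0/1}$ or $R_{1/5}$. Equal heights would require $7\mid b$ or $7\mid b+6$, and both fail.

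\smallskip
\emph{The line $v=2/9$.} There is at most one zero edge, of type $(.8;.32)$. The edge $L_{1/3}$ weighs less than $2/3$ and costs at least $.9/p$. The other short edges have type $(.59;.44)$. So \eqref{W2} gives $p\le7$, and then (C2) gives $W<2.14$. Hence $u$ is one of $4/13$, $5/16$, $5/17$, $6/19$.

For these values, the collections of more than two edges with cost $\le1$ are
\[L_{1/3},R_{1/4},R_{0/1}\ \ (a=16,19)\qquad\text{and}\qquad L_{1/3},L_{1/3},R_{0/1}\ \ (a=19).\]
Here $t=1$. The left heights are $19,22,25$, while the right heights are $\equiv5,5,1\pmod9$.

Two edges suffice only if $u=4/13$, $t=1$, and the edges are $L_{1/3}$ with $R_{0/1}$ or $L_{0/1}$. The left heights are $16,17$, while the right heights are $\equiv1,0\pmod9$. In no case do the heights agree.

\smallskip
\emph{The lines $u=2/9$ and $v=2/11$.} A zero edge has type $(.89;.22)$, and two cost more than $.65$. Edges with $i=1$ weigh at most $.644$. The cheapest of them costs at least $\max(.17,.9/\kappa)$, and the others cost at least $.44$. Long edges have type $(.288;1.8/\kappa)$.

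So \eqref{W2} gives $\kappa\le8$, and then $W<2.43$. By \eqref{W1} and \eqref{range} we get $\kappa=5$, $t=1$ and $W\ge1.78$. The other slope is $5/28$, $5/21$ or $5/22$.

An extra edge with $i\ge3$ has negative weight and costs at least $.54$. The remaining edges would then weigh less than $1.78$, so there is no such edge. If there are $k_1$ edges with $i=1$, then \eqref{sum} gives $2c+k_1=5-\sigma\le3$. To reach $W\ge1.78$ within the cost bound, each of the numerators $0$, $1$ and $2$ must therefore occur. For all three slopes such a triple costs more than $1$.

\smallskip
Every case has led to a contradiction. This proves Proposition~\ref{main}, and with it Theorem B. \qed

\end{document}
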